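# The Lüscher–Mack theorem for continuous representations of arbitrary open ∗-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-degenerate continuous ∗-representation of an open ∗-subsemigroup of a symmetric Banach–Lie group continues analytically to a unitary representation of the simply connected dual group. No smooth vectors, polar decomposition, cone, or invariance under the fixed point group is assumed. The result also removes a hypothesis from the best known finite-dimensional theorem, and it holds for a class of locally convex Lie groups that includes smooth mapping groups. For connected semigroups it holds for all continuous positive definite functions, with no boundedness condition.

## 1. Introduction

Let $\theta$ be an involutive automorphism of a Lie group $G$, and put $g^*=\theta(g)^{-1}$. Let $\mathfrak g=\mathfrak h\oplus\mathfrak q$ be the decomposition into $(\pm1)$-eigenspaces and $H=(G^\theta)_0$. Let $G_c$ be a 1-connected Lie group with Lie algebra $\mathfrak g_c=\mathfrak h\oplus i\mathfrak q$. As in earlier work, the existence of $G_c$ is assumed. The problem is to continue a ∗-representation $\rho$ of a semigroup $S=S^*\subseteq G$ to a unitary representation of $G_c$.

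### Previous results

- Lüscher and Mack [LM] treat finite-dimensional $G$ and contraction representations of semigroups generated by $H\exp W$, with $W\subseteq\mathfrak q$ an open invariant convex cone.
- Merigon and Neeb [MN] treat Banach–Lie groups and Olshanski semigroups $H\exp W$. They assume that $\rho$ has a dense space of smooth vectors.
- Merigon, Neeb and Ólafsson [MNO, Thm. 5.18] remove the polar decomposition. They still assume $SH=S$ and the density of smooth vectors.
- Oeh [Oe] treats arbitrary open ∗-subsemigroups of finite-dimensional groups, and obtains a representation of the 1-connected group with Lie algebra $[\mathfrak q,\mathfrak q]\oplus i\mathfrak q$. To reach $G_c$, he assumes that $\rho$ is non-degenerate on $\{s: Bs\subseteq S\}$ for some identity neighbourhood $B\subseteq H$.

We remove all these additional hypotheses at once.

### Standing assumptions

The groups $G$ and $G_c$ are modelled on sequentially complete locally convex spaces. They are locally exponential, that is, $\exp$ is smooth and is a local diffeomorphism at $0$. The group $G$ satisfies:

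**(μ)** For every identity neighbourhood $V$ there is a continuous seminorm $p$ on $\mathfrak g$ such that $\exp w_1\cdots\exp w_k\in V$ whenever $\sum_j p(w_j)\le1$.

Condition (μ) follows from Glöckner's local μ-convexity [Gl, §14], [Ha]. All Banach–Lie groups $K$ satisfy these assumptions, as do the Fréchet–Lie groups $C^\infty(X,K)$ for compact manifolds $X$.

An *open ∗-semigroup over $G$* is a non-empty Hausdorff topological semigroup $S$ with a continuous involution, together with a ∗-homomorphism $\nu:S\to G$ that is a local homeomorphism. The main examples are open ∗-subsemigroups of $G$ and their covering semigroups. For $w\in\mathfrak g$ and $s\in S$, let $t\mapsto\exp(tw)s$ be the maximal lift of $t\mapsto\exp(tw)\nu(s)$ through $s$. It is defined on an open interval $I(w,s)\ni0$.

For a continuous unitary representation $\pi$ of $G_c$ on $\mathcal H$ and $x\in\mathfrak q$, define the self-adjoint operator $A_\pi(x)$ by $\pi(\exp itx)=e^{itA_\pi(x)}$. We say that $\pi$ *continues* a map $\gamma:S\to\mathcal H$ if, for all $s$,
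$$
\begin{aligned}
\gamma(\exp(ty)s)&=\pi(\exp ty)\,\gamma(s)&& (y\in\mathfrak h,\ t\in I(y,s)),\\
\gamma(\exp(tx)s)&=e^{tA_\pi(x)}\gamma(s)&& (x\in\mathfrak q,\ t\in I(x,s)).
\end{aligned}\tag{E}
$$
The second line includes the assertion that $\gamma(s)$ lies in the domain of $e^{tA_\pi(x)}$.

It suffices to check (E) for small $t$ at each point. Indeed, if $A$ is self-adjoint and $\Phi'=A\Phi$ on an interval containing $0$, then applying the spectral projections of bounded intervals gives $\Phi(t)=e^{tA}\Phi(0)$.

### New results

**Theorem 1.** *Let $S$ be any open ∗-semigroup over $G$. Let $\rho:S\to B(\mathcal H)$ be a weakly continuous ∗-representation such that $\rho(S)\mathcal H$ spans a dense subspace. Then there is a unique continuous unitary representation $\pi$ of $G_c$ on $\mathcal H$ that continues all orbit maps $s\mapsto\rho(s)v$.*

**Theorem 2.** *Let $S$ be a connected open ∗-semigroup over $G$, and let $\varphi:S\to\mathbb C$ be continuous and positive definite. Write $\varphi(t^*s)=\langle\gamma(s),\gamma(t)\rangle$, where $\gamma:S\to\mathcal H$ has total range. Then there is a unique continuous unitary representation of $G_c$ on $\mathcal H$ that continues $\gamma$.*

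Suppose in Theorem 1 that $x\in\mathfrak q$ and $\exp(tx)\in S$ for all $t>0$. Then (E) gives $\rho(\exp x)=e^{A_\pi(x)}$ on $\rho(S)\mathcal H$, hence everywhere by closedness. The Olshanski semigroups of [MN] are quotients of coverings of open ∗-subsemigroups, so Theorem 1 applies to them by pulling $\rho$ back. By uniqueness, $\pi$ is the representation of [MN] or [MNO] whenever their hypotheses hold.

There are two main new points. First, continuity forces differentiability along $\mathfrak q+[\mathfrak q,\mathfrak q]$, and this suffices for integration even when there are no smooth vectors. Second, the spaces $\overline{\rho(s)\mathcal H}$ are locally constant in $s$, which supplies the missing action of $H$. Section 7 shows that smoothness is not automatic and that connectedness is needed in Theorem 2.

## 2. A general integration theorem

Inner products are linear in the first variable, and $\mathbf 1$ is the identity element. We use the following facts from [N1, II.5.7 and §IV.1].

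- A continuous Lie algebra homomorphism integrates if the source group is 1-connected and locally exponential and the target has a smooth exponential function. Thus $G_c$ has an involution with eigenspaces $\mathfrak h$ and $i\mathfrak q$. Also, the universal cover $\tilde H$ of $H$ has a morphism $\iota:\tilde H\to G_c$ compatible with the adjoint actions.
- In $G$ or $G_c$, the left logarithmic derivative of $\exp Z(t)$ is $\kappa(Z)Z'$, where $\kappa(Z)W=\int_0^1\operatorname{Ad}(\exp(-sZ))W\,ds$.

The map $\mathfrak q\times H\to G$, $(x,h)\mapsto\exp(x)h$, is a local diffeomorphism at $(0,\mathbf 1)$. Its inverse is given by $x=\frac12\log(gg^*)$ and $h=\exp(-x)g$. The same holds with the factors reversed, and for $i\mathfrak q\times\tilde H\to G_c$.

We also use the monodromy principle: a local homomorphism on a 1-connected Lie group agrees near $\mathbf 1$ with a unique global homomorphism.

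Let $M$ be a disjoint union of open subsets of $G$. For $g\in G$ and $m\in M$, the point $gm$ is *defined* if the product lies in the same open set as $m$. The intervals $I(w,m)$ and condition (E) have the same meaning as before.

A **∗-system** is a continuous map $\gamma:M\to\mathcal H$ with total range such that, for all $m,n\in M$,
$$
\langle\gamma(gm),\gamma(\theta(g)n)\rangle=\langle\gamma(m),\gamma(n)\rangle\tag{1}
$$
for $g$ in some identity neighbourhood, which may depend on $m,n$.

The left side of (1) is then locally constant in $g$. So (1) persists along every path from $\mathbf 1$ on which it is defined. In particular, with $w^*=-\theta w$,
$$
\langle\gamma(\exp(tw)m),\gamma(n)\rangle=\langle\gamma(m),\gamma(\exp(tw^*)n)\rangle,\qquad t\in I(w,m)\cap I(w^*,n).\tag{2}
$$

Put $\mathcal D=\operatorname{span}\gamma(M)$. For $B\subseteq M$, let $[B]$ be the closed span of $\gamma(B)$. Call $B$ **stable** if there is an identity neighbourhood $V$ such that all points of $VB$ are defined and $[VB]=[B]$.

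**Theorem 3.** *Let $\gamma$ be a ∗-system. Suppose that either*

*(a) the spaces $[B]$, with $B$ stable, span a dense subspace of $\mathcal H$; or*

*(b) $[\mathfrak q,\mathfrak q]$ is dense in $\mathfrak h$.*

*Then there is a unique continuous unitary representation of $G_c$ on $\mathcal H$ that continues $\gamma$.*

This covers local representations. Let $\mathcal E\subseteq\mathcal H$ be dense and $V\subseteq G$ an open identity neighbourhood. Suppose that maps $T(g):\mathcal E\to\mathcal H$, $g\in V$, have continuous orbit maps, that $T(\mathbf 1)v=v$, and that $\langle T(a)v,T(b)w\rangle$ depends on $(a,b)$ only through $b^*a$. Then (a) holds with $M=V\times\mathcal E$, where $\mathcal E$ is discrete, and $B=\{\mathbf 1\}\times\mathcal E$. For finite-dimensional results of this kind see [FOS, Jo]. The Banach version in [MNO] requires smoothness and $V=VH$.

## 3. Automatic differentiability

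In Sections 3 and 4, $\gamma$ is an arbitrary ∗-system. The first lemma is essentially due to Fröhlich [Fr] and Klein–Landau [KL].

**Lemma 3.1.** *For $x\in\mathfrak q$ there is a self-adjoint operator $A(x)$ with core $\mathcal D$ such that $\gamma(\exp(tx)m)=e^{tA(x)}\gamma(m)$ for $t\in I(x,m)$. On $\mathcal D$, $A(rx)=rA(x)$ for $r\in\mathbb R$.*

*Proof.* Put $\Phi_m(t)=\gamma(\exp(tx)m)$. By (1), $\langle\Phi_m(t),\Phi_m(s)\rangle=f(t+s)$ for a continuous function $f$. By Widder's theorem [Wi], such an $f$ is the two-sided Laplace transform of a positive measure, hence real analytic.

A Hilbert-space-valued map with smooth Gram kernel is smooth [N2, Thm. 7.1]. Since $\|\Phi_m^{(k)}(t)\|^2=f^{(2k)}(2t)$, the curve $\Phi_m$ is real analytic.

Differentiating (2) shows that $\gamma(m)\mapsto\Phi_m'(0)$ defines a symmetric operator on $\mathcal D$. Its closure $A(x)$ satisfies $A(x)\Phi_m^{(k)}=\Phi_m^{(k+1)}$. So $A(x)$ has a dense set of analytic vectors, and it is self-adjoint by Nelson's theorem. The formula follows from $\Phi_m'=A(x)\Phi_m$. ∎

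The map $\zeta\mapsto e^{\zeta A(x)}\gamma(m)$ is holomorphic on $I(x,m)+i\mathbb R$, with norm $\|\gamma(\exp((\operatorname{Re}\zeta)x)m)\|$. Continuing from small real $\zeta$ to imaginary $\zeta$ gives:

**(R)** If $B$ is open or stable, then $[B]$ reduces every $A(x)$.

The next lemma is a form of Bernstein's theorem on separate analyticity.

**Lemma 3.2.** *Let $\Phi:[-1,1]^d\to\mathcal H$ be continuous, and put $K(t,s)=\langle\Phi(t),\Phi(s)\rangle$. Suppose that in each variable $t_j$, with all other variables fixed, $K$ extends holomorphically to $|\operatorname{Re}\zeta|<2$ with $|K|\le C^2$. Then $\Phi$ is real analytic on $(-1,1)^d$, and there*
$$
\|\partial^\alpha\Phi\|\le CR^{|\alpha|+1}\alpha!,\tag{3}
$$
*where $R\geq1$ depends only on $d$.*

*Proof.* By Hermitian symmetry the hypothesis also holds in each $s_j$. Consider the Fourier coefficient of index $k\in\mathbb Z^{2d}$ of $K(\cos\vartheta_1,\dots,\cos\vartheta_{2d})$. Shift the contour by $\pm i$ in a variable for which $|k_j|$ is maximal. This is possible because $\cosh1<2$. The coefficient is therefore at most $C^2e^{-|k|_1/(2d)}$ in modulus.

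Hence the Chebyshev series of $K$ converges on a complex neighbourhood of $[-1,1]^{2d}$ that depends only on $d$. Its sum is bounded by $C_dC^2$. Thus $\Phi$ is smooth, and (3) follows from Cauchy's estimates and $\|\partial^\alpha\Phi(t)\|^2=(\partial_t^\alpha\partial_s^\alpha K)(t,t)$. ∎

**Lemma 3.3.** *Given $m_0\in M$ and $d\ge1$, there are a neighbourhood $N$ of $m_0$, an open convex balanced $0$-neighbourhood $Q\subseteq\mathfrak q$, and a constant $C$ such that (3) holds for all maps*
$$
\Phi(t)=\gamma(\exp(t_1x_1)\cdots\exp(t_dx_d)m),\qquad x_j\in Q,\ m\in N.
$$
*We have $\partial_j\Phi(0)=A(x_j)\gamma(m)$, and $\partial_j\partial_k\Phi(0)=A(x_j)A(x_k)\gamma(m)$ for $j\le k$. The vectors $A(a)\gamma(m)$ and $A(a)A(b)\gamma(m)$ depend continuously on $(a,b,m)\in\mathfrak q^2\times M$.*

*Proof.* Choose $N$ and $Q$ so that $(\exp 2Q)^{2d}N$ is defined and $\|\gamma\|\le C$ on it. Applying (2) $j-1$ times gives
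$$
K(t,s)=\langle e^{t_jA(x_j)}\gamma(m'),\gamma(m'')\rangle,
$$
where
$$
\begin{aligned}
m'&=\exp(t_{j+1}x_{j+1})\cdots\exp(t_dx_d)m,\\
m''&=\exp(t_{j-1}x_{j-1})\cdots\exp(t_1x_1)\exp(s_1x_1)\cdots\exp(s_dx_d)m.
\end{aligned}
$$
So Lemma 3.2 applies. The formulas for the derivatives follow from Lemma 3.1 and the closedness of $A(x_j)$.

By (3), these derivatives are uniform limits on $Q^d\times N$ of difference quotients, which are continuous in $(x_1,\dots,x_d,m)$. Homogeneity extends the continuity from $Q$ to $\mathfrak q$. ∎

Let $\mathfrak n=\mathfrak q+[\mathfrak q,\mathfrak q]$, with no closure taken. This ideal also plays the main role in [Oe]. Extend $w\mapsto w^*$ antilinearly to $\mathfrak g_{\mathbb C}$.

Call a curve in $\mathfrak n_{\mathbb C}$ **tame** if it is a finite complex linear combination of curves $u(t)$ and $[a(t),b(t)]$, where $u,a,b$ are smooth curves in $\mathfrak q$.

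**Proposition 3.4.** *There is a complex linear map $L:\mathfrak n_{\mathbb C}\to\operatorname{Hom}(\mathcal D,\mathcal H)$ with $L(a)=A(a)$ and $L([a,b])=[A(a),A(b)]$ on $\mathcal D$, for $a,b\in\mathfrak q$. It satisfies*
$$
\langle L(y)v,w\rangle=\langle v,L(y^*)w\rangle\qquad(v,w\in\mathcal D).\tag{4}
$$
*If $c$ is a smooth curve in $G$, all $c(t)m$ are defined, and $\xi=c'c^{-1}$ is tame, then*
$$
\tfrac{d}{dt}\gamma(c(t)m)=L(\xi(t))\,\gamma(c(t)m).\tag{5}
$$

*Proof.* We use a Trotter and commutator product approximation. Taking real parts, write $\xi=\sum_i u_i+\sum_j[a_j,b_j]$ with smooth $\mathfrak q$-valued curves. Suppressing the argument $t$ on the right, put
$$
\begin{aligned}
D(t,n)&=\Big(\sum_iA(u_i)+\sum_j[A(a_j),A(b_j)]\Big)\gamma(n),\\
P(t,s)&=\prod_i\exp(s^2u_i)\prod_j\exp(sa_j)\exp(sb_j)\exp(-sa_j)\exp(-sb_j).
\end{aligned}
$$
By Lemma 3.3, $D$ is continuous.

Fix a compact interval $J=[t',t'']$. Finitely many of the neighbourhoods $N$ of Lemma 3.3 cover $c(J)m$, and the corresponding sets $Q$ absorb the compact sets $u_i(J),a_j(J),b_j(J)$. Taylor's formula and (3) therefore give
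$$
\gamma(P(t,s)n)=\gamma(n)+s^2D(t,n)+O(|s|^3),\tag{6}
$$
uniformly for $t\in J$ and $n$ in a neighbourhood of $c(J)m$.

The curves $s\mapsto P(t,s)$ and $s\mapsto c(t+s^2)c(t)^{-1}$ have the same 2-jet at $0$. Hence $r(t,s)=c(t+s^2)^{-1}P(t,s)c(t)$ satisfies $p(\log r(t,s))=O(|s|^3)$, uniformly on $J$, for each continuous seminorm $p$.

Take $s^2=(t''-t')/k$ and $t_l=t'+ls^2$. Define $g_0=c(t')$ and $g_{l+1}=P(t_l,s)g_l$. Then
$$
c(t_l)^{-1}g_l=r(t_{l-1},s)\cdots r(t_0,s).
$$
Since $k|s|^3\to0$, condition (μ) shows that these elements tend to $\mathbf 1$ as $k\to\infty$, uniformly in $l\le k$. Summing (6) over the pairs $(t_l,g_lm)$ and letting $k\to\infty$ gives
$$
\gamma(c(t'')m)-\gamma(c(t')m)=\int_JD(t,c(t)m)\,dt.\tag{7}
$$

Now take $c(t)=\exp(ty)$ with $y\in\mathfrak n$ and a constant decomposition of $y$. Then (7) gives $D(0,m)=\frac d{dt}\big|_0\gamma(\exp(ty)m)$. So the operator defining $D$ depends only on $y$. Call it $L(y)$. It is real linear in $y$, and we extend it complex linearly. Now (5) follows from (7), and (4) follows from (2). ∎

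Let $p$ be a continuous seminorm on $\mathfrak q$. Call a linear map $T$ from $\mathfrak n_{\mathbb C}$ to a normed space **$p$-bounded** if $\|Ta\|\le p(a)$ and $\|T[a,b]\|\le p(a)p(b)$ for $a,b\in\mathfrak q$. For a tame curve $\xi$, the product rule gives
$$
T\Big(\frac{\xi(t)-\xi(t_0)}{t-t_0}-\xi'(t_0)\Big)\longrightarrow0\qquad(t\to t_0),\tag{8}
$$
uniformly over all $p$-bounded $T$. By Lemma 3.3, for each $v\in\mathcal D$ the map $y\mapsto L(y)v$ is $p$-bounded for some $p$.

## 4. The unitary one-parameter groups

In both $G$ and $G_c$ we have
$$
\operatorname{Ad}(\exp(-Z))W=W-[Z,\kappa(Z)W],\qquad
\kappa(Z)W=W-\Big[Z,\int_0^1s\,\kappa(sZ)W\,ds\Big].\tag{9}
$$
If $Z$ is a smooth curve in $\mathfrak q$ or $i\mathfrak q$, then its bracket with any smooth curve is tame. To see this, split the second curve into its $\theta$-components. For such $Z$ and tame $W$, both curves in (9) are therefore tame.

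Put $\mathfrak n_c=\mathfrak n_{\mathbb C}\cap\mathfrak g_c$. For $X=ix\in i\mathfrak q$, put $U(X)=e^{iA(x)}$.

**Proposition 4.1.** *For $X\in i\mathfrak q$, $y\in\mathfrak n_c$ and $v,w\in\mathcal D$,*
$$
\langle U(X)L(y)v,w\rangle=-\langle U(X)v,L(\operatorname{Ad}(\exp X)y)w\rangle.\tag{10}
$$

*Proof.* Write $X=ix$, $A=A(x)$, $U_t=e^{itA}$ and $y_t=\operatorname{Ad}(\exp tX)y$. We may assume $v=\gamma(m)$ and $w=\gamma(n)$.

Apply Lemma 3.3 with $d=3$ and with $x_3$ a small multiple of $x$. Estimate (3), applied to $\partial_1\Phi(0,0,\cdot)$ and $\partial_1\partial_2\Phi(0,0,\cdot)$, gives $r_v>0$ and a seminorm $p$ with the following property. For every $z\in\mathfrak n_{\mathbb C}$, the curve $t\mapsto L(z)\gamma(\exp(tx)m)$ extends to a holomorphic map $F^v_\zeta(z)$ on $|\zeta|<r_v$, and every $F^v_\zeta$ is $p$-bounded. Note that $r_v$ is independent of $z$. We may assume $(-r_v,r_v)\subseteq I(x,m)$.

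Choose $\delta>0$ with $(-\delta,\delta)\subseteq I(x,n)$. The function
$$
\beta_\zeta(z)=\langle F^v_\zeta(z),e^{-\bar\zeta A}w\rangle
$$
is holomorphic for $|\zeta|<r_v$, $|\operatorname{Re}\zeta|<\delta$. For real $t$ and $z\in\mathfrak n$, equations (5) and (1) give
$$
\begin{aligned}
\beta_t(z)&=\tfrac d{ds}\big|_0\langle\gamma(\exp(sz)\exp(tx)m),\gamma(\exp(-tx)n)\rangle\\
&=\langle L(\operatorname{Ad}(\exp(-tx))z)v,w\rangle.
\end{aligned}
$$
By (8) and (9), $\partial_\zeta\beta_\zeta(z)=-\beta_\zeta([x,z])$ for real $\zeta$. By the identity theorem and linearity, this holds throughout the domain and for all $z\in\mathfrak n_{\mathbb C}$.

The curve $y_t$ is tame and $y_t'=i[x,y_t]$. So (8) gives $\frac d{dt}\beta_{it}(y_t)=0$. Thus $\langle F^v_{it}(y_t),U_tw\rangle=\langle L(y)v,w\rangle$ for $|t|<r_v$. Since $w$ ranges over a total set,
$$
F^v_{it}(y_t)=U_tL(y)v\qquad(|t|<r_v,\ y\in\mathfrak n_c).\tag{11}
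$$
Analytic continuation of (4) gives $\langle F^v_\zeta(z),w\rangle=\langle e^{\zeta A}v,L(z^*)w\rangle$. Since $y_t^*=-y_t$, we obtain
$$
\langle U_tL(y)v,w\rangle=-\langle U_tv,L(y_t)w\rangle\qquad(|t|<r_v).\tag{12}
$$

It remains to show that both sides of (12) are real analytic on all of $\mathbb R$. The left side equals $\langle L(y)v,U_{-t}w\rangle$, which is analytic. For the right side, fix $t_0$ and apply (11) to the vector $w$, the element $y_{t_0+s}$ and the time $-s$. For $|s|<r_w$ this gives
$$
\langle U_{t_0+s}v,L(y_{t_0+s})w\rangle=\langle U_{t_0}v,F^w_{-is}(y_{t_0})\rangle,
$$
which is analytic in $s$. Hence (12) holds at $t=1$. ∎

The Duhamel argument below and the differential equation argument in Section 5 follow the method of Merigon [Me].

**Proposition 4.2.** *The map $U:i\mathfrak q\to\mathrm U(\mathcal H)$ is strongly continuous. For a smooth curve $Z$ in $i\mathfrak q$ and $v\in\mathcal D$,*
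$$
\tfrac d{dt}U(Z)v=U(Z)L(\kappa(Z)Z')v.\tag{13}
$$

*Proof.* For $Y\in i\mathfrak q$, the closure $\bar L(Y)$ is the skew-adjoint generator of $U(tY)$. By (10), for $X\in i\mathfrak q$ the vector $U(X)v$ lies in its domain, and
$$
\bar L(Y)U(X)v=U(X)L(\operatorname{Ad}(\exp(-X))Y)v.
$$
Differentiating $s\mapsto U((1-s)Y)U(sX)v$ therefore gives
$$
U(Y)v-U(X)v=\int_0^1U((1-s)Y)\,U(sX)\,L\big(\operatorname{Ad}(\exp(-sX))(Y-X)\big)v\,ds.
$$
By (9) and $p$-boundedness, $(s,W)\mapsto L(\operatorname{Ad}(\exp(-sX))W)v$ is continuous on $[0,1]\times i\mathfrak q$. Letting $Y\to X$ proves strong continuity. Taking difference quotients then gives
$$
\tfrac d{dt}U(Z)v=U(Z)\int_0^1L(\operatorname{Ad}(\exp(-sZ))Z')v\,ds.
$$
The curve $s\mapsto s\kappa(sZ)Z'$ is tame and has derivative $\operatorname{Ad}(\exp(-sZ))Z'$. So by (8) the integral equals $L(\kappa(Z)Z')v$. ∎

## 5. Proof of Theorem 3

**Step 1: (b) implies (a).** Let $N\subseteq M$ be open, and put $E=\{m:\gamma(m)\in[N]\}$. This set is closed. By (R), if $m\in E$ then $\exp(tx)m\in E$ for $x\in\mathfrak q$ and $t\in I(x,m)$.

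Let $m\in E$, and let $O\subseteq\mathfrak g$ be a convex open $0$-neighbourhood with $\exp(O)m$ defined. For $y\in O\cap\mathfrak n$, the proof of Proposition 3.4 exhibits $\exp(y)m$ as a limit of points $g_km$. Each of these is reached from $m$ by finitely many moves of the above kind. So $\exp(y)m\in E$. As $\mathfrak n$ is dense, $\exp(O)m\subseteq E$. Hence $E$ is also open.

It follows that $[N]=[C]$ whenever $N$ is a non-empty open subset of a component $C$ of $M$. Every sufficiently small such $N$ is therefore stable, which gives (a).

**Step 2: a representation of $\tilde H$.** Let $B$ be stable, with neighbourhood $V$. Let $h=\exp y$, where $y$ lies in a small convex balanced $0$-neighbourhood of $\mathfrak h$ that $\exp$ maps into $V$. By (1), the rule $\sigma_B(h)\gamma(b)=\gamma(hb)$, $b\in B$, defines an isometry of $[B]$ into itself. It is strongly continuous in $h$. If $1\in I(y,m)$, then (1) also gives $\|\gamma(hm)\|=\|\gamma(m)\|$ and
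$$
\langle\sigma_B(h)v,\gamma(hm)\rangle=\langle v,\gamma(m)\rangle\qquad(v\in[B]).\tag{14}
$$
If $\gamma(m)\in[B]$, taking $v=\gamma(m)$ shows that $\sigma_B(h)\gamma(m)=\gamma(hm)$. With $m=h'b$ we get $\sigma_B(h)\sigma_B(h')=\sigma_B(hh')$ for $h,h'$ near $\mathbf 1$. So $\sigma_B$ determines a continuous unitary representation of $\tilde H$ on $[B]$.

Finite unions of stable sets are stable, and the representations $\sigma_B$ are compatible with inclusions. By (a), they combine to a continuous unitary representation $\sigma$ of $\tilde H$ on $\mathcal H$.

By (14), for $v\in[B]$ the function $t\mapsto\langle\sigma(\exp ty)v,\gamma(\exp(ty)m)\rangle$ is locally constant. Hence, for all $m\in M$,
$$
\gamma(\exp(ty)m)=\sigma(\exp ty)\gamma(m)\qquad(y\in\mathfrak h,\ t\in I(y,m)).\tag{15}
$$

Let $h$ lie in a small identity neighbourhood depending only on $B$. For $b\in B$, $x\in\mathfrak q$ and small real $t$,
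$$
\sigma(h)e^{tA(x)}\gamma(b)=\gamma(h\exp(tx)b)=e^{tA(\operatorname{Ad}(h)x)}\gamma(hb).
$$
Continuing to $t=i$ gives
$$
\sigma(h)U(X)=U(\operatorname{Ad}(h)X)\sigma(h)\qquad(X\in i\mathfrak q)\tag{16}
$$
on $[B]$. These $h$ generate $\tilde H$, so (16) holds on $[B]$ for all $h\in\tilde H$. By (a) it holds on $\mathcal H$.

**Step 3: multiplicativity.** On a polar coordinate neighbourhood $O_c$ of $\mathbf 1$ in $G_c$, define
$$
\pi(\exp(Z)\iota(h))=U(Z)\sigma(h).
$$
This map is strongly continuous. Let $Y\in i\mathfrak q$, and suppose that $g(t)=g\exp(tY)$ lies in $O_c$ for $0\le t\le1$. Write $g(t)=\exp(Z(t))\iota(h(t))$. Left logarithmic differentiation gives
$$
\kappa(Z)Z'+h'h^{-1}=\operatorname{Ad}(h)Y.\tag{17}
$$
In particular **$h'h^{-1}$ is tame**. This is why no differentiability in the remaining directions of $\mathfrak h$ is needed.

Fix $t_0$. Put $h_0=h(t_0)$, $k=h_0^{-1}h$ and $\hat Z=\operatorname{Ad}(h_0^{-1})Z$. By (16),
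$$
\pi(g(t))=\sigma(h_0)\,U(\hat Z(t))\,\sigma(k(t)).
$$
For $v=\gamma(m)$ and $t$ near $t_0$, (15) gives $\sigma(k(t))v=\gamma(k(t)m)$. The curve $k'k^{-1}$ is tame, so (5) applies. Combining (5), (13), the strong continuity of $U$, and (17), we get
$$
\tfrac d{dt}\big|_{t_0}\pi(g(t))v=\pi(g(t_0))\,L\big((\kappa(\hat Z)\hat Z'+k'k^{-1})(t_0)\big)v=\pi(g(t_0))L(Y)v.
$$
Therefore
$$
\pi(g(t))v-\pi(g)v=\int_0^t\pi(g(s))\bar L(Y)v\,ds
$$
for $v\in\mathcal D$. Since $\mathcal D$ is a core, this holds for all $v$ in the domain of $\bar L(Y)$. For such $v$, the curve $\pi(g(t))U(-tY)v$ has derivative zero. Hence
$$
\pi(g\exp Y)=\pi(g)U(Y).
$$
By definition, $\pi(g\iota(h))=\pi(g)\sigma(h)$ for $g,h$ near $\mathbf 1$. These two identities show that $\pi$ is a local homomorphism.

By the monodromy principle, $\pi$ determines a continuous unitary representation of $G_c$ with $\pi\circ\iota=\sigma$ and $A_\pi=A$. Lemma 3.1 and (15) give (E).

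**Step 4: uniqueness.** Suppose that $\pi'$ also satisfies (E). Then $A_{\pi'}(x)$ agrees with $A(x)$ on the core $\mathcal D$, so the two operators are equal. For $y\in\mathfrak h$ and stable $B$, we have $\pi'(\exp ty)=\sigma(\exp ty)$ on $[B]$ for small $t$, hence for all $t$. By (a), $\pi'$ and $\pi$ agree on $\exp\mathfrak h\cup\exp i\mathfrak q$, which generates $G_c$. ∎

## 6. Proofs of Theorems 1 and 2

Call an open set $\Omega\subseteq S$ a *sheet* if $\nu$ is injective on it, and identify it with $\nu(\Omega)$. For $g$ near $\mathbf 1$, let $gs$ be the point near $s$ above $g\nu(s)$. Uniqueness of lifts gives
$$
(gs)t=g(st),\qquad(\theta(g)t)^*(gs)=t^*s\tag{18}
$$
for $g$ near $\mathbf 1$. The left and right translations of $S$ cover translations of $G$, so they are open maps.

### Proof of Theorem 1

Since $\|\rho(s)v\|^2=\langle\rho(s^*s)v,v\rangle$, the representation is strongly continuous. Let $M$ be the disjoint union of the sets $\Omega\times\{v\}$, over all sheets $\Omega$ and all $v\in\mathcal H$. By (18), $\gamma(s,v)=\rho(s)v$ is a ∗-system.

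Fix $s\in S$. Every point near $s$ has the form $s'=\exp(x)\exp(y)s$ with $x\in\mathfrak q$ and $y\in\mathfrak h$ small. For all $v$, Lemma 3.1 and (1) give
$$
\rho(s')v=e^{A(x)}\rho(\exp(y)s)v,\qquad\|\rho(\exp(y)s)v\|=\|\rho(s)v\|.
$$
Since $e^{A(x)}$ is injective, $\ker\rho(s')=\ker\rho(s)$. Hence
$$
\overline{\rho(s)\mathcal H}=(\ker\rho(s^*))^\perp
$$
is locally constant in $s$.

This says that $B=\{s\}\times\mathcal H$, taken in a fixed sheet containing $s$, is stable. Non-degeneracy now gives condition (a), and Theorem 3 applies. ∎

### Proof of Theorem 2

The map $\gamma$ is continuous, and by (18) it defines a ∗-system on the disjoint union of all sheets. We shall prove
$$
[sS]=\mathcal H\qquad\text{for every }s\in S.\tag{19}
$$
This suffices. Choose a sheet $\Omega\ni s$, and regard each $st$ as a point of the sheet $\Omega t$. By (19), these points form a stable set $B$ with $[B]=\mathcal H$, for $V=\nu(\Omega)\nu(s)^{-1}$. So Theorem 3 applies.

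For $u\in S$, let $\mathcal K(u)=\bigcap_N[N]$, where $N$ runs through the open neighbourhoods of $u$. This space contains $\gamma(u)$, and by (R) it reduces every $A(x)$. Let $S^1$ be $S$ with an identity adjoined.

**(i)** *For $a\in S^1$, $b\in S$ and $x\in\mathfrak q$, the space $\mathcal K(a\cdot\exp(tx)b)$ is independent of $t\in I(x,b)$.*

The curve $\Psi(t)=\gamma(a\cdot\exp(tx)b)$ has Gram kernel
$$
\langle\Psi(t),\Psi(\tau)\rangle=\langle e^{tA(x)}\gamma(b),\gamma(a^*a\cdot\exp(\tau x)b)\rangle.
$$
By Lemma 3.2, after translating and rescaling the parameter, $\Psi$ is real analytic.

It suffices to compare $t=0$ and $t=T$ when $\exp([0,T]x)b$ lies in a sheet. Let $N$ be an open neighbourhood of $ab$. For $b'$ near $b$, the vector $\gamma(a\cdot\exp(tx)b')$ lies in $[N]$ for small $t$, hence for $t=T$ by analyticity. The points $a\cdot\exp(Tx)b'$ fill a neighbourhood of $a\cdot\exp(Tx)b$. So $\mathcal K(a\cdot\exp(Tx)b)\subseteq\mathcal K(ab)$. The reverse inclusion follows by symmetry.

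**(ii)** *For $a,b\in S^1$, the space $\mathcal K(ac^*cb)$ is independent of $c\in S$.*

Points near $c$ have the form $c'=\exp(y)\exp(x)c$ with $y\in\mathfrak h$ and $x\in\mathfrak q$ small. Then $ac'^*c'b=(ac^*)\cdot\exp(2x)(cb)$. So the space is locally constant in $c$ by (i), and $S$ is connected.

**(iii)** *Fix $z=c^*c$. Then $\gamma(u)\in\mathcal K(uz)$ for every $u\in S$.*

For $u=z$ this holds because $\mathcal K(z^*z)=\mathcal K(c^*c)=\mathcal K(z)$ by (ii). By connectedness and the local polar decomposition, it suffices to show that the truth of the assertion is unchanged when $u$ moves along a short flow segment of $\mathfrak q$ or of $\mathfrak h$.

For $x\in\mathfrak q$ we have $\mathcal K(\exp(x)uz)=\mathcal K(uz)$ by (i). This space reduces $A(x)$. So it contains $\gamma(\exp(x)u)=e^{A(x)}\gamma(u)$ if and only if it contains $\gamma(u)$.

For $h=\exp y$ with $y\in\mathfrak h$, let $N$ be a sufficiently small neighbourhood of $uz$. By (1), the map $\gamma(w)\mapsto\gamma(hw)$ preserves inner products for $w\in\{u\}\cup N$. So $\gamma(u)\in[N]$ if and only if $\gamma(hu)\in[hN]$. The sets $hN$ form a neighbourhood basis of $huz$. This proves (iii).

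Finally, for $u,s\in S$, statement (iii) and two applications of (ii) give
$$
\gamma(u)\in\mathcal K(uc^*c)=\mathcal K(uu^*u)=\mathcal K(ss^*u)\subseteq[sS].
$$
The last inclusion holds because $sS$ is an open neighbourhood of $ss^*u$. This proves (19). ∎

## 7. Two examples

**Smoothness is not automatic.** Let $E=L^2([0,1],\mathbb R)$, $G=E\times\mathbb R$ and $\theta(f,t)=(f,-t)$. Put $S=\{(f,t):t>\|f\|\}$, and let $\rho(f,t)$ be multiplication by $e^{-t+if}$ on $L^2([0,1],\mathbb C)$. This adapts the example of [BN].

A smooth vector $v$ would satisfy $f^2v\in L^2$ for all $f\in E$, which forces $v=0$. So Theorem 1 applies here although $SH\ne S$ and there are no non-zero smooth vectors. The resulting $\pi$ has none either.

**Connectedness is needed in Theorem 2.** Let $Q\subseteq\mathbb R^2$ be an open square centred at $0$. By Rudin [Ru], there is a continuous function $f$ on $2Q$ such that $f(y-y')$ is a positive definite kernel on $Q$, but $f$ has no continuous positive definite extension to $\mathbb R^2$.

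Let $G=\mathbb R^2\times\mathbb R$ and $\theta(y,t)=(y,-t)$. Put $B=Q\times(1,\frac{11}{10})$ and $S=\bigcup_{n\ge1}nB$. Define $\varphi(y,t)=f(y)$ on the component $2B$, and $\varphi=0$ elsewhere. Then $\varphi$ is continuous and positive definite.

If some $\pi$ continued $\gamma$, then for $v=\gamma(0,\frac{21}{20})$ the function $y\mapsto\langle\pi(y)v,v\rangle$ would be a continuous positive definite extension of $f$. So no such $\pi$ exists. The same example shows that Theorem 3 fails if neither (a) nor (b) is assumed.
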